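\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathsf{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Orth}{\mathsf{O}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\hol}{\mathsf{hol}}

\begin{document}

\title{A Short Proof that $\RP^3\#\RP^3$ has no Real Projective Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real projective structure on once-punctured projective $3$-space has trivial holonomy. The proof applies the belt trick to the Jacobian of the developing map. The theorem of Cooper and Goldman, that $\RP^3\#\RP^3$ has no real projective structure, follows at once. So does the same statement for the connected sum of $\RP^3$ with any spherical space form other than $S^3$.
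\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Ehresmann~\cite{Ehresmann}, one gives a manifold the local geometry of a homogeneous space by covering it with charts in that space whose overlaps are given by symmetries. Real projective geometry is among the most flexible choices. It contains the three geometries of constant curvature, and so every closed surface carries it. In dimension three, each of Thurston's eight geometries has a projective model, after passing to a subgroup of index at most two in its isometry group (Moln\'ar~\cite{Molnar}). It was therefore natural to ask whether every closed $3$-manifold is projective. Cooper and Goldman~\cite{CG} found the first one that is not. This note gives a short, elementary proof of their result.

An \emph{$\RP^n$-structure} on a connected smooth $n$-manifold $M$ is an atlas of smooth charts in $\RP^n$ whose transition maps agree locally with elements of $\PGL(n+1,\R)$. Continuing one chart over the universal cover produces a local diffeomorphism and a homomorphism,
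\[
\dev\colon \tilde M\longrightarrow\RP^n,
\qquad
\hol\colon\pi_1M\longrightarrow\PGL(n+1,\R),
\]
the \emph{developing map} and the \emph{holonomy}, related by
\[
\dev(g\cdot x)=\hol(g)\cdot\dev(x)\qquad (g\in\pi_1M,\ x\in\tilde M).
\]
We are free to compose $\dev$ with a projective transformation, and this conjugates $\hol$. See~\cite{Goldman} for these facts.

\begin{theorem*}[Cooper--Goldman]
There is no $\RP^3$-structure on $\RP^3\#\RP^3$.
\end{theorem*}

The original proof deforms the holonomy and passes to finite covers until an infinite cyclic subgroup becomes diagonal. It then studies the associated flows case by case, through their non-Hausdorff orbit spaces. As is noted in~\cite{CG}, the theorem also follows from Benoist's classification of projective manifolds with abelian holonomy~\cite{Benoist1,Benoist2}. \c{C}oban~\cite{Coban2} carried the method of Cooper and Goldman to higher dimensions. Choi~\cite{Choi} gave a shorter argument for $\RP^n\#\RP^n$, $n\ge3$. It rests on Benoist's classification in the case of infinite cyclic holonomy, which he corrects and reproves. All of these proofs analyze the global action of a holonomy element of infinite order.

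Our argument looks at one summand at a time, and shows that the generator of its fundamental group has trivial holonomy. No deformation, dynamics or classification is involved. The closest precedent we know is \c{C}oban's obstruction~\cite{Coban1}: a simply connected submanifold of positive codimension in a projective $n$-manifold must immerse in $\R^n$. Ruffoni~\cite{Ruffoni} combines this with the second Stiefel--Whitney class. That obstruction is empty in dimension three, and ours may be viewed as an equivariant relative of it. We also use the standard device of passing from a projective manifold to the affine cone over it (see~\cite{Goldman}). The last step, which rules out finite holonomy, is the familiar covering argument that also appears in~\cite[Lemma~4.1]{CG}.

For some intuition, consider why $\RP^3\#\RP^3$ does have a flat \emph{conformal} structure. It is the quotient of $\R^3\setminus\{0\}$ by the group generated by $x\mapsto -x/|x|^2$ and $x\mapsto -4x/|x|^2$. These are two different conjugates of the antipodal map of $S^3$ in the M\"obius group. In the projective setting we shall see that each generator must act on $S^3$ as the antipodal map or the identity. But the antipodal map is central in $\GL(4,\R)$, so there is no second conjugate to use.

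The same argument excludes infinitely many other $3$-manifolds, such as $\RP^3\# L(3,1)$; see \S\ref{sec:further}. We have not found these examples in the literature. The method does not decide whether $L(3,1)\#L(3,1)$ has a projective structure.

\section{The belt trick}

Apart from covering space theory and Van Kampen's theorem, the proof needs one classical fact. Let $\GL^+(4,\R)$ be the group of matrices of positive determinant. Given an oriented plane in $\R^4$, let $R_\theta$ rotate it through the angle $\theta$ and fix its orthogonal complement pointwise.

\begin{theorem}\label{belt}
The fundamental group of $\GL^+(4,\R)$ has order two. The loop $\theta\mapsto R_\theta$, $0\le\theta\le2\pi$, represents its nontrivial element.
\end{theorem}

This is the statement behind Dirac's belt trick. It holds because $\GL^+(4,\R)$ deformation retracts to $\SO(4)\cong S^3\times\SO(3)$ and $\SO(3)\cong\RP^3$; see~\cite[\S3.D]{Hatcher}. A well known consequence is that the involution $R_\pi$ lifts only to elements of order four in the spin group. This is a standard obstruction to spin structures (see for instance~\cite{GPS}), and Lemma~\ref{matrix} below is a form of it.

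We fix some notation. Let $S^3\subset\R^4$ be the unit sphere, let $e_4=(0,0,0,1)$, and put
\[
U=\RP^3\setminus\{[e_4]\}.
\]
The universal cover of $U$ is $\tilde U=S^3\setminus\{\pm e_4\}$, and its nontrivial deck transformation is $x\mapsto-x$. The manifold $M=\RP^3\#\RP^3$ is the union of two open sets $U_1,U_2$, each diffeomorphic to $U$, which meet in a copy of $S^2\times\R$. Hence
\[
\pi_1M\cong\pi_1U_1*\pi_1U_2\cong\Z_2*\Z_2,
\]
an infinite group.

\section{An example with holonomy of order two}

This section is not needed for the proof, but shows what the proof has to use. Let $N$ be the quotient of $\R^3\setminus\{0\}$ by the map $x\mapsto-x$. Then $N\cong\RP^2\times\R$ has an affine structure, and hence a projective one. Its holonomy is generated by the class of
\[
\begin{bmatrix}-1&0&0&0\\0&-1&0&0\\0&0&-1&0\\0&0&0&1\end{bmatrix},
\]
which is nontrivial in $\PGL(4,\R)$.

Both $N$ and $U$ are line bundles over $\RP^2$, so they are homotopy equivalent. Thus there are continuous maps $\tilde U\to\RP^3$ that are equivariant for a nontrivial involution. To exclude nontrivial holonomy on $U$ we must use that $\dev$ is a local diffeomorphism, which suggests looking at its derivative.

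\section{Proof of Main Theorem}

\noindent\emph{Outline.} A developing map for $U$ lifts to $S^3$ and extends radially to a local diffeomorphism between open subsets of $\R^4$. Its Jacobian matrices at antipodal points differ by the holonomy. Along the equatorial $2$-sphere this contradicts the belt trick unless the holonomy is trivial. Applied to both summands, this makes $M$ a covering space of $\RP^3$, which it is not.

\begin{lemma}\label{matrix}
Let $A\in\Orth(4)$, and let $J\colon S^2\to\GL(4,\R)$ be a continuous map with
\[
J(-x)=A\,J(x)\qquad\text{for all }x\in S^2.
\]
Then $A=\pm I$.
\end{lemma}

\begin{proof}
Using the relation twice gives $A^2=I$. Since $\det J$ has constant sign, $\det A=1$. So if $A\ne\pm I$, its $(-1)$-eigenspace is a plane and $A=R_\pi$, where $R_\theta$ rotates that plane.

Multiplying $J$ on the right by a constant matrix, we may assume $J(1,0,0)=I$. Define two loops in $\GL^+(4,\R)$, based at $I$, by
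\[
\gamma(\theta)=J(\cos\theta,\sin\theta,0),\qquad
\delta(\theta)=R_{-\theta}\,\gamma(\theta),\qquad 0\le\theta\le2\pi.
\]
The loop $\gamma$ is null-homotopic, because $J$ extends it over a hemisphere. From $\gamma(\theta+\pi)=R_\pi\gamma(\theta)$ we get $\delta(\theta+\pi)=\delta(\theta)$. Thus $\delta$ runs twice around a loop, so it is null-homotopic by Theorem~\ref{belt}. Therefore the loop $R_\theta=\gamma(\theta)\,\delta(\theta)^{-1}$ is null-homotopic too. This contradicts Theorem~\ref{belt}.
\end{proof}

\begin{lemma}\label{punctured}
Every $\RP^3$-structure on $U$ has trivial holonomy.
\end{lemma}

\begin{proof}
Represent the holonomy of the deck transformation $x\mapsto-x$ by a matrix $A$ with $|\det A|=1$. Then $A^2$ is scalar, so $A^2=\pm I$. Having finite order, $A$ is conjugate to an orthogonal matrix. After composing $\dev$ with a projective transformation we may therefore assume $A\in\Orth(4)$.

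Since $\tilde U$ is simply connected, $\dev$ lifts to a local diffeomorphism $f\colon\tilde U\to S^3$. The maps $x\mapsto f(-x)$ and $x\mapsto Af(x)$ are both lifts of $x\mapsto\dev(-x)$, so they agree up to a constant sign. Replacing $A$ by $-A$ if necessary, we have $f(-x)=-Af(x)$.

Extend $f$ radially:
\[
F\colon\R^4\setminus\R e_4\longrightarrow\R^4,\qquad
F(x)=|x|\,f\bigl(x/|x|\bigr).
\]
In polar coordinates $F$ is $\mathrm{id}\times f$, so its Jacobian matrix $DF(x)$ is invertible at every point. Differentiating the identity $F(-x)=-AF(x)$ gives
\[
DF(-x)=A\,DF(x).
\]
Apply Lemma~\ref{matrix} to the restriction of $DF$ to the unit sphere of $\R^3\times\{0\}$. We obtain $A=\pm I$, which is the identity in $\PGL(4,\R)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose $M=\RP^3\#\RP^3$ has an $\RP^3$-structure, and restrict it to $U_1$ and to $U_2$. By Lemma~\ref{punctured}, $\hol$ is trivial on $\pi_1U_1$ and $\pi_1U_2$, and these generate $\pi_1M$. So $\dev$ descends to a local diffeomorphism $M\to\RP^3$. This is a covering map because $M$ is compact. Hence the infinite group $\pi_1M$ injects into $\pi_1\RP^3\cong\Z_2$, a contradiction.
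\end{proof}

\section{Further examples}\label{sec:further}

Lemma~\ref{punctured} applies to an $\RP^3$ summand of any $3$-manifold.

\begin{corollary}
Let $Y$ be a closed connected $3$-manifold whose fundamental group is finite and nontrivial. Then the connected sum $W$ of $Y$ with one or more copies of $\RP^3$ has no $\RP^3$-structure.
\end{corollary}

\begin{proof}
The group $\pi_1W\cong\pi_1Y*\Z_2*\dots*\Z_2$ is infinite. Given an $\RP^3$-structure, Lemma~\ref{punctured} puts each of the factors $\Z_2$ in the kernel $K$ of $\hol$, so $K$ has finite index. Then $\tilde W/K$ is compact, and $\dev$ descends to a covering map $\tilde W/K\to\RP^3$. Hence $K$ is finite, and so is $\pi_1W$, a contradiction.
\end{proof}

We close with a remark on other dimensions. Lemma~\ref{matrix} has an analogue for maps $J\colon S^{n-1}\to\GL(n+1,\R)$ and $A\in\Orth(n+1)$, whenever $n\ge3$ is not a power of two. To see this, let $k$ be the multiplicity of $-1$ as an eigenvalue of the involution $A$. The columns of $J$ trivialize the bundle
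\[
\bigl(S^{n-1}\times\R^{n+1}\bigr)\big/\bigl((x,v)\sim(-x,Av)\bigr)
\]
over $\RP^{n-1}$, which is the sum of $k$ tautological line bundles and a trivial bundle. Its total Stiefel--Whitney class~\cite[\S4]{MS} therefore satisfies
\[
(1+\alpha)^k=1\quad\text{in }\Z_2[\alpha]/(\alpha^n).
\]
The term $\alpha^k$ excludes $0<k<n$. If $k=n$, then $\binom ni$ is even for all $0<i<n$, which makes $n$ a power of two. So $k$ is $0$ or $n+1$, and $A=\pm I$. The rest of \S4 is unchanged. For these $n$ we recover the result of~\cite{Coban2,Choi} that $\RP^n\#\RP^n$ has no real projective structure.

\end{document}
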